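\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Rolle's theorem and the zeros of the multiple orthogonal polynomials for the exponential integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short real-variable proof of the theorem of Van Assche and Wolfs on the asymptotic zero distribution of the type II multiple orthogonal polynomials for the weights $x^\alpha e^{-x}$ and $x^\alpha E_{\nu+1}(x)$. Rolle's theorem, applied to a differential equation, bounds the density of the zeros from above. The bound has total mass one, so it is attained. The proof starts from the orthogonality conditions, covers all parameters of the original theorem and uses neither the Stieltjes transform nor free probability. It also gives the limiting distribution function in closed form.
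\end{abstract}

\section{Introduction}

The orthogonality conditions of a multiple orthogonal polynomial are shared between several weights, see \cite[Chapter 23]{Ismail}. For two weights $(w_1,w_2)$ on $(0,\infty)$ and a multi-index $\vec{n}=(n_1,n_2)$ of size $n=n_1+n_2\geq 1$, a type II polynomial is a non-zero polynomial $P$ of degree at most $n$ with
\begin{equation} \label{orth}
    \int_0^\infty P(x)\, x^k w_j(x)\, dx = 0, \qquad 0\leq k<n_j,\quad j=1,2.
\end{equation}
Van Assche and Wolfs \cite{VAW} studied the weights
$$ w_1(x)=x^\alpha e^{-x},\qquad w_2(x)=x^\alpha E_{\nu+1}(x),\qquad E_{\nu+1}(x)=\int_1^\infty \frac{e^{-xt}}{t^{\nu+1}}\,dt. $$
We write $\beta=\alpha+\nu$ and keep their assumptions throughout:
$$ \alpha>-1,\qquad \beta>-1,\qquad \nu\notin\Z_{\leq -1},\qquad n_1+1\geq n_2. $$
They identified the type II polynomial $P_{\vec{n}}$ as a ${}_2F_2$ series and found an explicit limiting density for the zeros of $P_{\vec{n}}(nx)$ as $n\to\infty$ with $(n_1/n,n_2/n)\to(q_1,q_2)$, see \cite[Theorems 3.3 and 3.9]{VAW}. Our subject is this limit theorem (Theorem \ref{AZD} below), together with the formula on which it rests. We do not revisit their results on type I and mixed type polynomials, recurrence relations or random matrices.
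\medbreak

The proof in \cite{VAW} first bounds the largest zero. It then uses the theorems of Helly and Grommer--Hamburger to turn a differential equation for $P_{\vec{n}}$ into a cubic equation for the Stieltjes transform of the limit. This equation is solved in the complex plane, a branch is selected at infinity with computer algebra, and the Stieltjes--Perron formula is applied to the boundary values of that branch. Two more general methods are now available. One is finite free convolution, used by Wolfs \cite{Wolfs} and by Mart\'inez-Finkelshtein, Morales and Perales \cite{MMP}. The other uses the asymptotics of the coefficients; it goes back to \cite{VAFO} and was developed in \cite{AFPU,JKM,VA}. Once the underlying limit theorems are granted, both methods quickly produce a transform of the limit. To get the density one must still study the branches of an algebraic function and carry out the inversion, as the last section of \cite{VA} points out.
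\medbreak

We will count the zeros directly. On a short interval, a solution of the differential equation looks like a combination of exponentials, and Rolle's theorem shows that it cannot oscillate faster than they do. This bounds the density of the zeros from above (Section \ref{S_count}). The bound has integral one (Section \ref{S_cubic}), so no lower bound has to be proved (Section \ref{S_AZD}). The only cubic that occurs has real coefficients, hence at most one root in the upper half-plane. There is therefore no branch to select and no transform to invert, and we need no estimate for the largest zero. Beyond calculus, we use that orthogonal polynomials on $(0,\infty)$ have simple positive zeros and that solutions of a linear differential equation depend continuously on its coefficients and on the initial values.

The ingredients of the count are classical. For second order equations it follows from Sturm's comparison theorem, see \cite[\S 6.3]{Szego}, and the removal of a first order factor by Rolle's theorem is as in P\'olya \cite{Polya}. Krasovsky \cite{Krasovsky} also reads off zero densities locally from differential equations, assuming that a piecewise smooth density exists. What we contribute is the combination of a one-sided count with the computation of the total mass. The preparations in Section \ref{S_II} use ideas from \cite{VAW,Wolfs}, as indicated there, and are proved in full.

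\section{Type II multiple orthogonal polynomials} \label{S_II}

\subsection{Hypergeometric series}

The orthogonality conditions amount to the vanishing of an $n$-th difference. The argument below combines the Mellin transform computation of \cite[Lemma 2.1]{VAW} with a discrete form of the contour integral argument in \cite[\S 2.3]{Wolfs}. As usual, $(s)_j=s(s+1)\cdots(s+j-1)$.

\begin{prop} \label{formula}
The type II polynomials are the non-zero multiples of
\begin{equation} \label{P}
    P_{\vec{n}}(x)=\sum_{k=0}^n p_kx^k,\qquad p_k=(-1)^k\binom{n}{k}\frac{(k+\beta+1)_{n_2}}{\Gamma(k+\alpha+1)}.
\end{equation}
\end{prop}
\begin{proof}
For $s>\max\{0,-\nu\}$, integrating first over $x$ gives $\int_0^\infty E_{\nu+1}(x)x^{s-1}dx=\Gamma(s)/(s+\nu)$. Hence $F(x)=\sum_{j<n_1}a_jx^je^{-x}+\sum_{j<n_2}b_jx^jE_{\nu+1}(x)$ satisfies
$$ \frac{1}{\Gamma(s)}\int_0^\infty F(x)x^{s-1}dx=\sum_{j<n_1}a_j(s)_j+\sum_{j<n_2}\frac{b_j(s)_j}{s+\nu+j}=\frac{R(s)}{(s+\nu)_{n_2}}, $$
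where $R$ is a polynomial. Its degree is less than $n$ because $n_2-2\leq n_1-1$. The residue of this rational function at $s=-\nu-j$ is $(-1)^j(\nu+1)_jb_j$, so $R=0$ forces all $b_j$, and then all $a_j$, to vanish. By a dimension count, every $R$ of degree less than $n$ occurs.

The conditions \eqref{orth} for a polynomial $P(x)=\sum_{k=0}^n p_kx^k$ say that $\int_0^\infty P(x)F(x)x^\alpha dx=0$ for all such $F$, that is,
$$ \sum_{k=0}^n d_kR(k+\alpha+1)=0\quad\text{whenever }\deg R<n,\qquad d_k=\frac{p_k\,\Gamma(k+\alpha+1)}{(k+\beta+1)_{n_2}}. $$
This is a Vandermonde system of rank $n$ in $n+1$ unknowns. It is solved by $d_k=(-1)^k\binom{n}{k}$, since the $n$-th difference of $R$ is zero.
\end{proof}

Consecutive coefficients in \eqref{P} are related by
\begin{equation} \label{ratio}
    k(k+\alpha)(k+\beta)\,p_k=(k-1-n)(k+n_2+\beta)\,p_{k-1},
\end{equation}
so $P_{\vec{n}}(x)$ is a multiple of ${}_2F_2(-n,n_2+\beta+1;\alpha+1,\beta+1;x)$. The operator $\theta=x\frac{d}{dx}$ multiplies $x^k$ by $k$, and thus \eqref{ratio} is the differential equation
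\begin{equation} \label{ODE}
    \theta(\theta+\alpha)(\theta+\beta)P_{\vec{n}}=x(\theta-n)(\theta+n_2+\beta+1)P_{\vec{n}}.
\end{equation}

\subsection{Location of the zeros}

Let $x_1,\dots,x_n$ be the zeros of $P_{\vec{n}}(nx)$ and put $\mu_{\vec{n}}=\frac1n\sum_{j=1}^n\delta_{x_j}$. We show that they are positive in the same way as \cite[Lemma 3.7]{VAW}. Their sum and product then prevent any mass from escaping to $\infty$ or to $0$.

\begin{lem} \label{tight}
The zeros $x_j$ are positive and distinct. For every $\varepsilon>0$ there is an interval $[a,b]\subset(0,\infty)$ such that $\mu_{\vec{n}}([a,b])\geq1-\varepsilon$ for all $\vec{n}$.
\end{lem}
\begin{proof}
The polynomial $L=P_{(n,0)}$ is an ordinary orthogonal polynomial for $w_1$, so it has $n$ distinct positive zeros. By \eqref{P},
$$ x^\beta P_{\vec{n}}(x)=\frac{d^{n_2}}{dx^{n_2}}\left[x^{n_2+\beta}L(x)\right]. $$
The derivatives of $x^{n_2+\beta}L(x)$ of order less than $n_2$ vanish at $0$, because $\beta>-1$. By Rolle's theorem there are still $n$ distinct positive zeros after each differentiation.

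Vi\`ete's formulas and \eqref{ratio} give
$$ \sum_{j=1}^n x_j=\frac{(n+\alpha)(n+\beta)}{n+n_2+\beta}\leq n+\alpha,\qquad \prod_{j=1}^n x_j=\prod_{k=1}^n\frac{(k+\alpha)(k+\beta)}{n(k+n_2+\beta)}. $$
The $k$-th factor is at least $\delta(k/n)^2$ for some $\delta=\delta(\alpha,\beta)>0$. As $n!\geq(n/e)^n$, the product is at least $(\delta/e^2)^n$. Hence $\int(x-\log x)\,d\mu_{\vec{n}}(x)$ is bounded uniformly in $\vec{n}$. The claim follows because $x-\log x$ is positive and tends to $\infty$ at both ends of $(0,\infty)$.
\end{proof}

\section{Asymptotic behavior of the zeros}

\subsection{An upper bound for the number of zeros} \label{S_count}

The function $e^{n\sigma s}\sin(n\tau s)$ has $n\tau/\pi$ zeros per unit length. The next lemma says that, asymptotically, no solution of a third order equation has more zeros than its characteristic roots suggest.

\begin{lem} \label{count}
Let $y_n\not\equiv0$ be real solutions of
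$$ y'''+nA_n(s)\,y''+n^2B_n(s)\,y'+n^3C_n(s)\,y=0 $$
on a compact interval $I$, where $A_n,B_n,C_n$ are real and continuous and converge uniformly to $A,B,C$. Let $\tau(s)\geq 0$ be the largest imaginary part of a root of $\lambda^3+A(s)\lambda^2+B(s)\lambda+C(s)$. Then the number $N_n$ of distinct zeros of $y_n$ in $I$ satisfies
$$ \limsup_{n\to\infty}\frac{N_n}{n}\leq\frac1\pi\int_I\tau(s)\,ds. $$
\end{lem}
\begin{proof}
Fix an integer $k\geq1$ and consider the continuous function $\rho=\tau/\pi+1/k$. Call a closed interval $J\subset I$ \emph{short} if $n\int_J\rho\leq k$. We claim that, for large $n$, every short interval contains at most $k+1$ zeros of $y_n$. Cutting $I$ into short intervals then gives
$$ N_n\leq(k+1)\Bigl(1+\frac nk\int_I\rho\Bigr), $$
and the lemma follows by letting $n\to\infty$ and then $k\to\infty$.

Suppose instead that, for infinitely many $n$, some short interval $[s_n,s_n+\ell_n/n]$ contains $k+2$ zeros. Note that $0<\ell_n\leq k^2$. Put $f_n(t)=y_n(s_n+\ell_nt/n)$ for $t\in[0,1]$, so that
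$$ f_n'''+\ell_nA_nf_n''+\ell_n^2B_nf_n'+\ell_n^3C_nf_n=0, $$
with $A_n,B_n,C_n$ evaluated at $s_n+\ell_nt/n$. Multiply $f_n$ by a constant to make $(f_n(0),f_n'(0),f_n''(0))$ a unit vector. Along a subsequence this vector converges, $s_n\to s$ and $\ell_n\to\ell$. Shortness gives $\ell\rho(s)\leq k$, and hence
\begin{equation} \label{slow}
    \ell\,\tau(s)<k\pi.
\end{equation}
By continuous dependence, $f_n\to f$ in $C^2[0,1]$, where $f\not\equiv0$ solves the limiting equation. That equation has constant coefficients, and its characteristic roots are $\ell$ times the roots of the cubic at $s$.

One of the characteristic roots, say $r$, is real. Put $g_n=f_n'-rf_n$ and $g=f'-rf$. Then $g$ solves the second order equation that has the other two characteristic roots. Moreover $g\not\equiv0$, for otherwise $f$ would be a non-zero multiple of $e^{rt}$ and $f_n$ would eventually have no zeros. Thus $g$ and $g'$ have no common zero.

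By Rolle's theorem for $e^{-rt}f_n(t)$, the function $g_n$ has $k+1$ distinct zeros in $[0,1]$. Along a further subsequence they converge to zeros of $g$. No two of them merge, since they enclose a zero of $g_n'$, which would then converge to a common zero of $g$ and $g'$. So $g$ has two distinct zeros at distance at most $1/k$. This is impossible. If the two remaining roots are real, then $g$ has at most one zero. If they are not, then $g$ is a multiple of some $e^{\sigma t}\sin(\ell\tau(s)t+\varphi)$, whose zeros are more than $1/k$ apart by \eqref{slow}.
\end{proof}

\subsection{The characteristic equation} \label{S_cubic}

Fix $q_1\geq q_2\geq0$ with $q_1+q_2=1$. After scaling, the characteristic equation of \eqref{ODE} will be
\begin{equation} \label{cubic}
    \lambda^3=x(\lambda-1)(\lambda+q_2),\qquad x>0.
\end{equation}
To solve it, put
\begin{align}
    \Delta(x)&=-(1+q_2)^2x^2+(4q_1^3+18q_1q_2)x+27q_2^2, \label{Delta}\\
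    r_\pm(x)&=2x^2-9q_1x-27q_2\pm3\sqrt{3}\sqrt{\Delta(x)}, \label{r}\\
    c&=\frac{2q_1^3+9q_1q_2+2(q_2^2+q_2+1)^{3/2}}{(1+q_2)^2}. \label{c}
\end{align}
All cube roots below are real cube roots of real numbers.

\begin{lem} \label{Cardano}
Equation \eqref{cubic} has non-real roots exactly when $0<x<c$. The root in the upper half-plane is then
\begin{equation} \label{lambda}
    \lambda(x)=\frac13\left(x+e^{2\pi i/3}\sqrt[3]{xr_+(x)/2}+e^{-2\pi i/3}\sqrt[3]{xr_-(x)/2}\right).
\end{equation}
\end{lem}
\begin{proof}
In the variable $v=3\lambda-x$ the equation is $v^3=3Uv+V$, where $U=x(x-3q_1)$ and $V=x(2x^2-9q_1x-27q_2)$. Expanding and using $(1+q_2)^2=q_1^2+4q_2$, we find $V^2-4U^3=27x^2\Delta(x)$. So there are non-real roots exactly when $\Delta(x)>0$, and \eqref{lambda} is Cardano's formula. The quadratic $\Delta$ has discriminant $16(q_1^2+3q_2)^3=16(q_2^2+q_2+1)^3$, so its larger zero is $c>0$. Since $\Delta$ is strictly concave and $\Delta(0)\geq0$, it is positive on $(0,c)$ and negative on $(c,\infty)$.
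\end{proof}

The bound that Lemma \ref{count} will provide for the density is
\begin{equation} \label{u}
    u(x)=\frac{\Im\lambda(x)}{\pi x}\quad\text{for }0<x<c,\qquad u(x)=0\quad\text{for }x\geq c.
\end{equation}
It is easy to integrate, because $x$ is a rational function of $\lambda$.

\begin{lem} \label{mass}
We have $\int_0^\infty u(x)\,dx=1$.
\end{lem}
\begin{proof}
By \eqref{lambda}, $\lambda$ extends continuously to $[0,c]$, with $\lambda(0)=0$ and $\lambda(c)$ real. For $0<x<c$ the roots of \eqref{cubic} have sum $x$ and product $-q_2x\leq0$, so the real root is at most $0$ and $2\Re\lambda(x)\geq x$. Hence $\lambda(c)>0$, and then \eqref{cubic} forces $\lambda(c)>1$.

On $(0,c)$ the root $\lambda$ is simple and therefore smooth. Logarithmic differentiation of \eqref{cubic} gives
$$ \frac{\lambda}{x}=\Bigl(3-\frac{\lambda}{\lambda-1}-\frac{\lambda}{\lambda+q_2}\Bigr)\lambda'=\Bigl(1-\frac{1}{\lambda-1}+\frac{q_2}{\lambda+q_2}\Bigr)\lambda'. $$
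Taking imaginary parts, we see that $\pi u$ is the derivative of
$$ \Phi=\Im\lambda-\arg(\lambda-1)+q_2\arg(\lambda+q_2), $$
with arguments in $(0,\pi)$; the last term is absent if $q_2=0$. From $\lambda(0)=0$ and $\lambda(c)>1$ we get $\Phi(0+)=-\pi$ and $\Phi(c-)=0$.
\end{proof}

\subsection{Asymptotic zero distribution} \label{S_AZD}

We can now prove the theorem of Van Assche and Wolfs.

\begin{thm} \label{AZD}
Let $n\to\infty$ along multi-indices with $n_1+1\geq n_2$ and $(n_1/n,n_2/n)\to(q_1,q_2)$. Then the zero distribution $\mu_{\vec{n}}$ of $P_{\vec{n}}(nx)$ converges weakly to the probability measure on $[0,c]$ with density
$$ u(x)=\frac{1}{2^{4/3}3^{1/2}\pi}\,\frac{\sqrt[3]{r_+(x)}-\sqrt[3]{r_-(x)}}{\sqrt[3]{x^2}}, $$
where $r_\pm$ and $c$ are given by \eqref{Delta}--\eqref{c}.
\end{thm}
\begin{proof}
By \eqref{lambda}, this density is the function \eqref{u}. For $y_n(s)=P_{\vec{n}}(ne^s)$ and $D=\frac1n\frac{d}{ds}$, equation \eqref{ODE} divided by $n^3$ reads
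$$ D\Bigl(D+\frac{\alpha}{n}\Bigr)\Bigl(D+\frac{\beta}{n}\Bigr)y_n=e^s(D-1)\Bigl(D+\frac{n_2+\beta+1}{n}\Bigr)y_n. $$
On every compact interval this has the form required in Lemma \ref{count}, and the limiting cubic is \eqref{cubic} with $x=e^s$. The zeros are distinct and $ds=dx/x$, so Lemmas \ref{count} and \ref{Cardano} give
$$ \limsup_{n\to\infty}\mu_{\vec{n}}([a,b])\leq\int_a^bu(t)\,dt,\qquad 0<a<b<\infty. $$
By Lemma \ref{tight} it follows that, for every $x>0$,
$$ \limsup_{n\to\infty}\mu_{\vec{n}}((0,x])\leq\int_0^xu(t)\,dt,\qquad \limsup_{n\to\infty}\mu_{\vec{n}}((x,\infty))\leq\int_x^\infty u(t)\,dt. $$
The two masses add up to $1$ because all zeros are positive, and the two integrals add up to $1$ by Lemma \ref{mass}. Therefore $\mu_{\vec{n}}((0,x])\to\int_0^xu(t)\,dt$ for every $x>0$.
\end{proof}

The primitive in the proof of Lemma \ref{mass} also gives the limiting distribution function:
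$$ \lim_{n\to\infty}\mu_{\vec{n}}((0,x])=1+\frac1\pi\Bigl(\Im\lambda(x)-\arg(\lambda(x)-1)+q_2\arg(\lambda(x)+q_2)\Bigr),\qquad 0<x<c. $$
For $q_2=0$ we can write $x=2+2\cos\varphi$ and $\lambda=1+e^{i\varphi}$ with $0<\varphi<\pi$. The formula then becomes $1+(\sin\varphi-\varphi)/\pi$, the distribution function of the Marchenko--Pastur law on $[0,4]$.

\section{Related multiple orthogonal polynomials}

Once the zeros are known to be positive and distinct, the proof uses only the relation \eqref{ratio}, in which $n_2$ may be any real number in $[0,n]$. It therefore applies unchanged, with $q_1=q_2=1/2$, to the step-line polynomials of Lima and Loureiro \cite{LL} for confluent hypergeometric weights. These are ${}_2F_2$ series of the same form, and their zeros are positive and distinct because the weights form a Nikishin system. The $S$-transform of their limiting zero distribution is computed in \cite[\S 3.7]{VA}.

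\end{document}
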